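# Interlacing triangles are puzzles with labels erased

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gaetz and Gao that interlacing triangular arrays of rank 3 are in bijection with Schubert puzzles and with 4-colorings of the triangular grid. Read two consecutive rows of an array from left to right, putting each upper entry into a bag and taking each lower entry out. The array interlaces exactly when the bag is always a set, and these sets are the missing labels of the puzzle. The argument works in every rank and also yields the other main theorems of Gaetz and Gao. We then prove their conjecture on the number of arrays of rank 4.

## 1. Introduction

### Arrays

An *array* $T$ of rank $m$ and height $n$ consists of $m$ triangles $T^{(1)},\dots,T^{(m)}$ filled with colors from $[m]=\{1,\dots,m\}$. Row $k$ of each triangle has $k$ entries, for $1\le k\le n$. If rows $k$ and $k-1$ of $T^{(i)}$ are $a_1\cdots a_k$ and $b_1\cdots b_{k-1}$, put
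$$W_k^{(i)}=a_1^+\,b_1^-\,a_2^+\cdots b_{k-1}^-\,a_k^+,\qquad W_k=W_k^{(1)}\cdots W_k^{(m)}.$$
Thus $W_k$ lists rows $k$ and $k-1$ of $T$ in order of horizontal position. We call $W_k^{(i)}$ its $i$th *block*. Following Aggarwal, Borodin and Wheeler [ABW], we call $T$ *interlacing* if, for every $k$ and every color $c$:

- **(a)** $c$ occurs exactly $k$ times in row $k$ of $T$;
- **(b)** between any two letters $c^+$ in $W_k$ there is a letter $c^-$.

Let $\mathcal T_{m,n}$ be the set of interlacing arrays. Let $\mathcal T_{m,n}(\boldsymbol\lambda)$ be the subset with top row (row $n$) equal to $\boldsymbol\lambda=(\lambda^{(1)},\dots,\lambda^{(m)})$.

### Puzzles

Let $\Delta_n$ be the upward-pointing triangular grid of side $n$, with base point at its lower left corner. Its edges are *rising* ($/$), *falling* ($\backslash$) or *horizontal*. We read each side from left to right, and write $w^\perp$ for the reversal of a word $w$. An edge labeling has *boundary* $(\alpha,\beta,\gamma)$ if its left, right and bottom sides read $\alpha,\beta,\gamma^\perp$. In other words, the boundary is read clockwise from the base point.

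A *1/2/3-puzzle* is an edge labeling in which every face has the three labels $1,2,3$. A *0/1/10-puzzle* [KT, KZ] is one in which every face reads clockwise $(0,0,0)$, $(1,1,1)$, $(10,10,10)$, or a cyclic shift of $(1,0,10)$.

Two conversions of labels are needed.

- The map $\mathsf{str}$ subtracts $2,1,0$ modulo 3 from the labels of rising, falling and horizontal edges respectively, and writes the residue 2 as $10$.
- Identify $\{0,1,2,3\}$ with $(\mathbb Z/2)^2$ by binary expansion, with addition $\oplus$. A vertex coloring $C$ has boundary colors $\mathsf{col}(\boldsymbol\lambda)$ if the base point has color 0 and the edge labeling $uv\mapsto C(u)\oplus C(v)$ has boundary $\boldsymbol\lambda$.

**Theorem 1** (Gaetz–Gao [GG, Theorem 1.2]). *For $n\ge1$ and any $\lambda^{(1)},\lambda^{(2)},\lambda^{(3)}\in[3]^n$, the following sets are in bijection:*

1. *$\mathcal T_{3,n}(\boldsymbol\lambda)$;*
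2. *the 1/2/3-puzzles with boundary $\boldsymbol\lambda$;*
3. *the 0/1/10-puzzles with boundary $\mathsf{str}(\boldsymbol\lambda)$;*
4. *the proper vertex 4-colorings of $\Delta_n$ with boundary colors $\mathsf{col}(\boldsymbol\lambda)$.*

Summing over $\boldsymbol\lambda$ shows that $\Delta_n$ has $4|\mathcal T_{3,n}|$ proper 4-colorings, as conjectured in [ABW, Conjecture A.3].

### Previous work

The only earlier proof I know is that of [GG]. The later paper of Blitvić and Petrov [BP], which enumerates arrays of height 2, refers to [GG] for rank 3.

The substance of the theorem is (1)$\leftrightarrow$(2), and [GG] proves its two directions separately. From puzzles to arrays, (a) is obtained by counting faces and (b) by chasing forced labels in two configurations. From arrays to puzzles, each strip of the grid is filled by an induction that exchanges the roles of the two rows. The applications to Schubert calculus need a further splitting lemma, and rank 4 has a separate proof.

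### What is new

- **A shorter proof of Theorem 1** (Section 2). One restatement of the definition gives both directions at once, with no label chase and no strip-filling lemma. The proof uses no outside result. The resulting bijections are those of [GG].
- **A puzzle model in every rank, for every top row** (Proposition 3). It replaces the splitting lemma and the separate rank-4 argument. Sections 3 and 4 deduce Theorems 1.4–1.8 of [GG] from it. The geometric statements rely on the same known two-factor puzzle rules as in [GG].
- **A proof of Conjecture 4.5 of [GG]** (Theorem 6), which was checked there for $n\le7$. I know of no earlier proof.

Several ingredients are borrowed. The map $\mathsf{str}$ is due to Knutson (see [GG, §5.1]), and (2)$\leftrightarrow$(4) is Tait's classical argument [T]. The merged order of two rows is also used in [BP]. The bag is modeled on the set of colors carried by a lattice edge in the fermionic vertex models of [ABW].

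## 2. Proof of Theorem 1

Read $W_k$ with a bag that is initially empty. At $c^+$ put $c$ in, and at $c^-$ take $c$ out. Call $W_k$ *legal* if we never put in a color that is present or take out one that is absent. Equivalently, the signs on each color alternate, starting with $+$.

**Lemma 2.** *An array is interlacing if and only if every $W_k$ is legal.*

*Proof.* If $T$ is interlacing, each of the $k-1$ gaps between the $k$ letters $c^+$ contains one of the $k-1$ letters $c^-$. So the signs on $c$ are $+-+\cdots-+$.

Conversely, legality gives (b). The final bag has $mk-m(k-1)=m$ elements, so it is $[m]$. Hence every color occurs once more in row $k$ than in row $k-1$, which gives (a). ∎

Now draw this reading. Take one copy of $\Delta_n$ for each $T^{(i)}$, and write row $k$ of $T^{(i)}$, from left to right, on the falling grid line of length $k$. The falling lines cut $\Delta_n$ into strips. The $k$th strip runs from the $k$th edge of the left side to the $k$th edge of the bottom. Its faces point alternately up and down, and their falling edges spell $W_k^{(i)}$, with $+$ for up and $-$ for down.

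Walk along the strip and **write the current bag on each edge crossed**, including the first and the last. An up face is entered through its rising edge and left through its horizontal edge, and a down face the other way round. So in both cases a legal step says
$$\text{horizontal label}\;=\;\text{rising label}\;\sqcup\;\{\text{falling label}\}.\tag{$*$}$$
Each block enlarges the bag by one element, so in block $i$ its size alternates between $i-1$ and $i$.

Accordingly, define an *$i$-sheet* to be a labeling of the rising, falling and horizontal edges of $\Delta_n$ by $(i-1)$-subsets, elements and $i$-subsets of $[m]$ respectively, satisfying $(*)$ on every face. A *fan* is a sequence $P_1,\dots,P_m$ in which $P_i$ is an $i$-sheet and the bottom of $P_i$ equals the left side of $P_{i+1}$.

**Proposition 3.** *Erasing the sets is a bijection from fans with right sides $\lambda^{(1)},\dots,\lambda^{(m)}$ to $\mathcal T_{m,n}(\boldsymbol\lambda)$. Moreover:*

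- *there is exactly one $1$-sheet with right side $\lambda^{(1)}$, and its $k$th bottom label is $\{\lambda^{(1)}_k\}$;*
- *there is exactly one $m$-sheet with right side $\lambda^{(m)}$, and its $k$th left label is $[m]\setminus\{\lambda^{(m)}_{n+1-k}\}$.*

*Proof.* The $k$th strips of a fan, taken in order, are precisely a legal reading of $W_k$ from the empty bag. So the first claim is Lemma 2.

In a 1-sheet every rising label is $\varnothing$. Then $(*)$ says that each strip between rising lines carries a single color, written alternately as $a$ and $\{a\}$. In an $m$-sheet every horizontal label is $[m]$. Then $(*)$ says that each horizontal strip carries a single color, written alternately as $a$ and $[m]\setminus\{a\}$. In both cases each strip has one edge on the right side, and its other end has the stated label. ∎

**(1)$\leftrightarrow$(2).** For $m=3$, only the sheet $P_2$ remains to be chosen. Abbreviate a rising label $\{x\}$ to $x$ and a horizontal label $[3]\setminus\{y\}$ to $y$. On a face with falling label $a$, condition $(*)$ becomes $\{x,a,y\}=[3]$. By Proposition 3, the three sides must read $\lambda^{(1)},\lambda^{(2)},(\lambda^{(3)})^\perp$. This is the definition of a 1/2/3-puzzle with boundary $\boldsymbol\lambda$.

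**(2)$\leftrightarrow$(3).** On every face, the order rising, falling, horizontal is clockwise. Read in this order, the allowed 1/2/3-faces are the arithmetic progressions modulo 3 with difference $-1$ or $1$. The allowed 0/1/10-faces are those with difference $0$ or $2$. Subtracting $(2,1,0)$ raises the difference by one.

**(2)$\leftrightarrow$(4).** Three nonzero elements of $(\mathbb Z/2)^2$ are distinct exactly when their sum is zero. So 1/2/3-puzzles are the nowhere-zero labelings that sum to zero around every face, and hence around every cycle. Summing along paths from the base point writes each of them uniquely as $uv\mapsto C(u)\oplus C(v)$ with base color 0. Such a labeling is nowhere zero exactly when $C$ is proper. This proves Theorem 1. ∎

**Example.** In [GG, Figure 1], rows 4 and 3 are $1213\,|\,1332\,|\,1232$ and $121\,|\,331\,|\,232$. The first block leaves the bag $\{3\}$. The second is $1^+3^-3^+3^-3^+1^-2^+$, with bags
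$$\{3\},\ \{1,3\},\ \{1\},\ \{1,3\},\ \{1\},\ \{1,3\},\ \{3\},\ \{2,3\}.$$
These abbreviate to $3,2,1,2,1,2,3,1$, the labels crossed in the last strip of the puzzle.

## 3. Schubert structure constants

Fix $m\ge2$ and $0\le d_1\le\dots\le d_{m-1}\le n$. Let $\xi^{(1)}$ and $\xi^{(m)}$ be binary words of length $n$ with $d_{m-1}$ and $d_1$ zeros respectively. For $1<i<m$, let $\xi^{(i)}$ have content
$$0^{d_{m-i}}\,(10)^{d_{m-i+1}-d_{m-i}}\,1^{n-d_{m-i+1}}.$$
For $i<m$, obtain $\lambda^{(i)}$ from $\xi^{(i)}$ by substituting $m-i,\ m-i+1,\ m$ for $0,1,10$. For $i=m$, substitute $m,1$ for $0,1$.

For $1<i<m$, put $p=m-i$ and $q=m-i+1$. The patterns of [GG] are the following strings of consecutive letters in a block $W_k^{(i)}$:
$$\text{up patterns: } m^+p^-,\ \ m^+m^-q^+;\qquad \text{down patterns: } p^+m^-,\ \ q^-m^+m^-.$$

We use the conventions of [GG] for the following classes. For a binary word $\xi$ with $d$ zeros and $|\xi|$ inversions, $G_\xi$ and $G^*_\xi$ are the Schubert structure sheaf and ideal sheaf classes in $K(\mathrm{Gr}(d,n))$, and $S_\xi$ is the Segre–Schwartz–MacPherson class. For a word $\xi$ in the ordered alphabet $0<10<1$, we write $\sigma_\xi$ for its Schubert cohomology class on a Grassmannian or two-step flag variety, and also for pullbacks of that class.

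**Theorem 4** ([GG, Theorems 1.5–1.8]).

**(A)** *Suppose all $d_j=d$, and let $B$ be $G$, $G^*$ or $S$. The coefficient of $B_{(\xi^{(m)})^\perp}$ in $\prod_{i<m}B_{\xi^{(i)}}$ is $(-1)^{d(n-d)-\sum_{i=1}^m|\xi^{(i)}|}$ times the number of arrays in $\mathcal T_{m,n}(\boldsymbol\lambda)$ with, respectively, no down pattern, no up pattern, or no restriction.*

**(B)** *The integral of $\prod_{i=1}^m\sigma_{\xi^{(i)}}$ over $\mathrm{Fl}(d_1,\dots,d_{m-1};n)$ is the number of arrays in $\mathcal T_{m,n}(\boldsymbol\lambda)$ with neither kind of pattern.*

As in [GG], we quote the rules for two factors. Call a face $(10,10,10)$ a *K-piece*. Let $N_{\zeta\xi}^{\eta}$ count the 0/1/10-puzzles with left, right and bottom sides $\zeta,\xi,\eta$, with K-pieces restricted as stated in each rule.

- **(R1)** For binary words with $d$ zeros,
$$B_\zeta B_\xi=\sum_\eta(-1)^{|\eta|-|\zeta|-|\xi|}N_{\zeta\xi}^\eta B_\eta.$$
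K-pieces may point only up for $G$ [V], only down for $G^*$ [WZ, Theorem 1′ and the remark after it], and either way for $S$ [KZ, §5].
- **(R2)** Let $a\le b$. If $\zeta,\eta$ are binary with $b,a$ zeros and $\xi$ has content $0^a(10)^{b-a}1^{n-b}$, then
$$\int_{\mathrm{Fl}(a,b;n)}\sigma_\zeta\,\sigma_\xi\,\sigma_{\eta^\perp}=N_{\zeta\xi}^\eta,$$
with no K-pieces allowed. This is the nonequivariant case of [HKZ, Theorem 2], with the puzzles rotated by $120^\circ$.

*Proof of Theorem 4.*

**Step 1: the fan is a chain of puzzles.** A color $c<m$ occurs in the top row only in triangles $m-c$ and $m-c+1$. The same holds in every row, since each $c^-$ lies between two letters $c^+$. The bag starts empty and ends full, so $c$ is absent before block $m-c$ and present after block $m-c+1$.

For $i<m$, the $i$-element bag at the end of block $i$ is therefore $\{m-i+1,\dots,m-1\}$ together with one of $m-i$ and $m$. Record these two cases as 0 and 1. The bottom of $P_i$ becomes a binary word $\zeta_i$, and Proposition 3 gives
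$$\zeta_1=\xi^{(1)},\qquad\zeta_{m-1}=(\xi^{(m)})^\perp.$$

For $1<i<m$, every bag in $P_i$ consists of the fixed set $\{q+1,\dots,m-1\}$ and a subset of $\{p,q,m\}$. Delete the fixed set and rename $p,q,m$ as $1,2,3$. The result is a 2-sheet on three colors, hence a 0/1/10-puzzle $Q_i$. Its left bags $\{2\},\{3\}$ become $0,1$, and so do its bottom bags $\{1,2\},\{2,3\}$. Thus the sides of $Q_i$ are $\zeta_{i-1},\xi^{(i)},\zeta_i$.

Conversely, take any chain $Q_2,\dots,Q_{m-1}$ with such sides, where the $\zeta_i$ are binary and $\zeta_1,\zeta_{m-1}$ are as displayed. Restoring the names, the fixed sets and the two outer sheets gives a fan. So these chains are in bijection with $\mathcal T_{m,n}(\boldsymbol\lambda)$.

By Theorem 1 and (a), color 1 occurs $n$ times on the boundary of a 1/2/3-puzzle. In $Q_i$ these occurrences are the zeros of $\xi^{(i)}$ and the ones of $\zeta_i$. Hence $\zeta_i$ has $d_{m-i}$ zeros.

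**Step 2: patterns detect K-pieces.** In the renamed colors, an up K-piece is the step $\{1\}\to\{1,3\}$, and a down K-piece is its reverse. No strip begins or ends at either of these two bags. So the last up K-piece in a strip is followed by $1^-$ or by $3^-2^+$, which produces an up pattern. Conversely, the only one-element bag from which $3^+1^-$ or $3^+3^-2^+$ can be read legally is $\{1\}$.

Thus a strip has an up K-piece exactly when it has an up pattern. Reversing the walk, which reverses the word and its signs, gives the same statement for down.

**Step 3: multiply.** For (A), apply (R1) $m-2$ times. The required coefficient counts the chains of Step 1, with the restrictions translated by Step 2. The signs telescope to the stated sign, because $|\zeta_{m-1}|=d(n-d)-|\xi^{(m)}|$.

For (B), (R2) and Poincaré duality say that the bundle $\mathrm{Fl}(a,b;n)\to\mathrm{Gr}(a,n)$ pushes $\sigma_\zeta\sigma_\xi$ forward to $\sum_\eta N_{\zeta\xi}^\eta\sigma_\eta$. Put $X_j=\mathrm{Fl}(d_1,\dots,d_j;n)$. The map $X_j\to X_{j-1}$ is a pullback of this bundle with $(a,b)=(d_{j-1},d_j)$, so it obeys the same formula.

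Push the product down $X_{m-1}\to\dots\to X_1$. At the step $X_{m-i+1}\to X_{m-i}$, the factors $\sigma_{\xi^{(j)}}$ with $j>i$ are pulled back from the base. By the projection formula, this step replaces $\sigma_{\zeta_{i-1}}\sigma_{\xi^{(i)}}$ with $\sum_{\zeta_i}N_{\zeta_{i-1}\xi^{(i)}}^{\zeta_i}\sigma_{\zeta_i}$. The final integral over $X_1$ selects $\zeta_{m-1}=(\xi^{(m)})^\perp$. So the integral counts chains without K-pieces, and Step 2 finishes the proof. ∎

## 4. Rank four

Label the edges of the $n\times n$ square grid with colors from $[4]$. Call a square *rainbow* if its west, north, east and south labels $W,N,E,S$ are distinct. Let $\mathcal D_n$ be the set of labelings in which the squares on the southwest–northeast diagonal are rainbow, and every other square has $\{W,N\}=\{S,E\}$ of size 2.

**Theorem 5** ([GG, Theorem 1.4]). *The set $\mathcal T_{4,n}(\boldsymbol\lambda)$ is in bijection with the labelings in $\mathcal D_n$ whose boundary, read clockwise from the southwest corner, is $\boldsymbol\lambda$.*

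*Proof.* Glue the bottom of $P_2$ to the left side of $P_3$. Draw the result as a square grid with the base point at the southwest corner, $P_2$ above the diagonal and $P_3$ below it. Abbreviate both $\{x\}$ and $[4]\setminus\{x\}$ to $x$. By Proposition 3 the boundary is $\boldsymbol\lambda$.

Each unit square is cut by a diagonal carrying a 2-set. For a face of $P_2$, condition $(*)$ says that this set is the pair of other labels of the face. For a face of $P_3$, it says that this set is the complement of that pair. Eliminating the diagonal labels leaves exactly the definition of $\mathcal D_n$. ∎

**Theorem 6** ([GG, Conjecture 4.5]). *The number of labelings in which every square is rainbow is $|\mathcal T_{4,n}|$.*

The move at an interior vertex in the proof is a counting form of the square move for $\mathrm{SL}_4$ webs; see [GPPSS], where that move is also related to alternating sign matrices. The additional point is that, when the boundary labels are free, the move can be made at boundary vertices too.

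*Proof.* A *height function* is an integer function $h$ on the vertices that changes by $\pm1$ along each edge. Each square is either *flat*, with heights alternating between two values, or *steep*, with a unique pair of opposite corners whose heights differ by 2.

For a corner $v$ of a square $f$, let $L(f,v)$ be the set of labels on the two sides of $f$ at $v$. Let $Z(h)$ count the labelings such that:

- every flat square is rainbow;
- in every steep square $f$, with extreme corners $v$ and $w$, we have $L(f,v)=L(f,w)$ of size 2.

*Claim: lowering a local maximum $v$ by 2 does not change $Z(h)$.*

Fix the labels of all edges not incident to $v$. Let $f$ be a square at $v$, with opposite corner $w$. We may assume $|L(f,w)|=2$, since otherwise there are no valid labelings before or after the move. The condition on $f$ is then $L(f,v)=A_f$, where $A_f$ is $L(f,w)$ if $f$ is steep and its complement if $f$ is flat. Lowering $v$ exchanges flat and steep for the squares at $v$, so it complements every $A_f$. No other condition changes.

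It remains to see that complementing every $A_f$ preserves the number of ways to label the edges at $v$. If $v$ lies in one square, this number is 2. If $v$ lies in two squares $f$ and $g$, it is $|A_f\cap A_g|=|A_f^c\cap A_g^c|$.

If $v$ lies in four squares, its edge labels form a word of length 4 in which cyclically adjacent letters differ. With $a,b,c,d$ denoting the four colors in any order, pair these words by
$$abcd\leftrightarrow cdab,\qquad abac\leftrightarrow dcdb,\qquad baca\leftrightarrow cdbd,\qquad \{abab,baba\}\leftrightarrow\{cdcd,dcdc\}.$$
This covers all such words and complements each of the four pairs of adjacent letters. The claim follows.

For $h(x,y)=|x-y|$ we have $Z(h)=|\mathcal D_n|$, which equals $|\mathcal T_{4,n}|$ by Theorem 5. Repeatedly lower a highest vertex by 2 until all heights are 0 or 1. By the claim, $Z$ is unchanged. At the end every square is flat, so $Z$ counts the labelings in which every square is rainbow. ∎
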